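\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\p{{\mathbb P}}

\begin{document}
\title{Completely ramified points of an endomorphism of the projective
plane: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf 1. Introduction}

\

Consider an endomorphism $f$ of the complex projective space $\p^{N-1}$,
given by forms $F=(F_0,\dots,F_{N-1})$ of degree $m\geq 2$ with no common
zero other than the origin. Such a map is finite and surjective. A point $P$
is {\it completely ramified} if the set $f^{-1}(P)$ has a single element,
and an algebraic subset $V$ is {\it completely invariant} if $f^{-1}(V)=V$.
All inverse images are set-theoretic.

Forn\ae ss and Sibony \cite{FS} observed that $f$ has at most $N$ completely
invariant hyperplanes. The first bounds in higher codimension which do not
depend on $m$ are two theorems of Amerik and Campana \cite{AC}. By the
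first, an endomorphism of $\p^2$ has at most nine completely ramified
points, of which no three lie on a line and no six on a conic; if there are
nine, the cubic through them is unique, and is singular at one of them. By
the second, fewer than $4N^2$ linear subspaces of codimension two are
completely invariant. The proofs go through a Hurwitz formula for singular
curves and estimates for the multiplicities of the branch divisor.

The work closest to ours is that of Chang and Luo \cite{CL}, who brought the
trace map into this question. They lower nine to three under the assumption
$m\geq 3$ (\cite{CL}, Section 5.1), and $4N^2$ to $\binom N2$. The case
$m=2$ cannot be reached by iteration, because a completely ramified point of
$f$ need not be one for $f\circ f$, and we know of no earlier treatment of
it other than \cite{AC}. In Section 3 we give a short proof covering all
degrees:

\

{\bf Theorem 1:} {\it For every $m\geq 2$, an endomorphism of $\p^2$ given
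by forms of degree $m$ has at most three completely ramified points. If it
has three, they are not on a line.}

\

This contains the whole of the first theorem of \cite{AC}, since the
assertions about six and nine points become vacuous. The bound is attained
by $(x_0^m:x_1^m:x_2^m)$.

Here is the idea. Add to $F_0,F_1,F_2$ a fourth form $g$ of degree $m$. The
image of $(F:g):\p^2\rightarrow\p^3$ is a surface which misses $(0:0:0:1)$,
so in coordinates $(y:w)$ its equation is
$$w^d+a_1(y)w^{d-1}+\dots+a_d(y)=0,$$
with $a_1$ linear. If $y=F(x)$ represents a completely ramified point, the
only root of this polynomial in $w$ is $g(x)$, and so
$$g(x)=-\frac1d\,a_1(F(x)).$$
Thus, over the completely ramified points, {\it every} form of degree $m$
agrees with a linear combination of the three forms $F_i$. But forms of
degree $m$ take arbitrary values at four points, unless $m=2$ and the points
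are collinear. B\'ezout's theorem disposes of this exception.

With the help of one determinant, the same idea proves the second theorem of
\cite{AC}, in the sharp form found by Chang and Luo (\cite{CL},
Theorem~1.3):

\

{\bf Theorem 2:} {\it For $0\leq r\leq N-2$, at most $\binom N{r+1}$ linear
subspaces of dimension $r$ in $\p^{N-1}$ are completely invariant for $f$.
In codimension two, their number is thus at most $\binom N2<4N^2$.}

\

The coefficient $a_1$ is a constant multiple of the trace of $g$, so the
underlying principle is that of \cite{CL}, as are the statements of
Theorem~2 and of Theorem~1 for $m\geq3$. We add three things. The trace is
read off the equation of a hypersurface, so that neither flatness nor local
degrees are needed. The quadratic case of Theorem~1 is settled. Finally, in
Theorem~2 an explicit form replaces the splitting of ideal sheaves, the
vanishing theorem and the cohomology sequences of \cite{CL} (which, on the
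other hand, apply to much more general varieties).

More is now known about completely invariant sets. Their components are
linear (Luo and Meng \cite{LM}), and are even coordinate subspaces for a
common system of coordinates (Matsuzawa and Yoshikawa \cite{MY}). These
results rest on residue duality and on Du Bois complexes respectively, and
concern invariant sets only. None of the results mentioned in this
introduction is used below.

\

{\bf 2. Some remarks on the sum of the roots}

\

Both theorems come from the following way of dividing the degree of a form
by $m$.

\

{\bf Lemma 1:} {\it Let $g$ be a form of degree $sm$ on $\p^{N-1}$, where
$s\geq 1$. There is a form $\bar g$ of degree $s$ (possibly zero) such that,
for any point $P$:

a) if $g$ vanishes at all points of $f^{-1}(P)$, then $\bar g(P)=0$;

b) if $g$ is non-zero at exactly one point of $f^{-1}(P)$, then
$\bar g(P)\neq 0$.}

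\

{\it Proof:} By homogeneity, $|F(x)|\geq\varepsilon|x|^m$ for some
$\varepsilon>0$. So the polynomial map $(F,g):\C^N\rightarrow\C^N\times\C$
is proper, with finite fibres, and its image $\Sigma$ is an irreducible
algebraic hypersurface. Let $\Phi(y,w)$ be its irreducible equation.

As $\Sigma$ is stable under $(y,w)\mapsto(ty,t^sw)$, $t\in\C^*$, the
polynomial $\Phi$ is homogeneous when the $y_i$ have weight $1$ and $w$ has
weight $s$. As $(0,1)\notin\Sigma$, it contains a pure power of $w$. Hence,
up to a constant factor,
$$\Phi(y,w)=w^d+a_1(y)w^{d-1}+\dots+a_d(y),$$
where $a_1$ is a form of degree $s$. Put $\bar g=-a_1$.

Let $y\neq0$ represent $P$. Then $\bar g(y)$ is the sum, with
multiplicities, of the roots of $\Phi(y,\cdot)$. By the definition of
$\Sigma$, these roots are exactly the numbers $g(x)$ with $F(x)=y$. Each
point of $f^{-1}(P)$ has such a representative $x$, unique up to an $m$th
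root of unity, and this ambiguity does not affect $g(x)$. In case a), all
the roots are therefore zero. In case b), exactly one non-zero number is a
root, and $\bar g(y)$ is a positive integer multiple of it.

\

{\bf Remark:} We never need to know $d$ or the multiplicities of the roots.
For $s=1$ the construction is classical: $dw+a_1(y)=0$ is the polar
hyperplane of the point $(0:\dots:0:1)$ with respect to the hypersurface
$\Phi=0$.

\

{\bf 3. Proof of Theorem 1}

\

In this section $N=3$. We write $P_1,P_2,\dots$ for distinct completely
ramified points, and $Q_i$ for the only point of $f^{-1}(P_i)$.

\

{\bf Proposition 1:} {\it No three of the $P_i$ are collinear. If there are
four points $P_1,\dots,P_4$, then $m=2$ and $Q_1,\dots,Q_4$ are collinear.}

\

{\it Proof:} Suppose that a curve of degree at most $m$ passes through some
of the $Q_i$ and misses $Q_j$. Adding lines which miss $Q_j$, we may assume
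that its degree is $m$. Lemma 1 with $s=1$ then gives a {\it line} which
passes through the corresponding $P_i$ and misses $P_j$.

There is a pair of lines through $Q_1,Q_2$ which misses $Q_3$. So the line
$P_1P_2$ misses $P_3$, and this is the first assertion.

Now let there be four points. As no line contains three of the $P_i$, a
curve of degree at most $m$ through three of the $Q_i$ must contain the
fourth. Three suitable lines contain $Q_1,Q_2,Q_3$ and miss $Q_4$, so $m=2$.
The union of the line $Q_1Q_2$ and a line through $Q_3$ missing $Q_4$ must
contain $Q_4$, so $Q_4$ is on $Q_1Q_2$. By symmetry, so is $Q_3$.

\

{\it Proof of Theorem 1:} It remains to exclude the case where $m=2$ and
$Q_1,\dots,Q_4$ lie on a line $\Lambda=\{l=0\}$. Since $D=f(\Lambda)$
contains the $P_i$, it is not contained in a line. The restrictions of
$F_0,F_1,F_2$ to $\Lambda$ are thus a basis of the binary quadratic forms,
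and $D$ is a smooth conic $\{q=0\}$.

The quartic $f^{-1}(D)=\{q(F)=0\}$ contains $\Lambda$. Any other irreducible
component would have degree at most three. It would also map onto $D$,
because $f$ is finite, and so would meet $\Lambda$ in the four points $Q_i$.
This is impossible by B\'ezout's theorem. Therefore, after rescaling $q$,
$$q(F)=l^4.$$
The finite morphism $(F:l^2):\p^2\rightarrow\p^3$ then maps $\p^2$ onto the
smooth quadric $w^2=q(y)$. This quadric contains two disjoint lines, and
their inverse images contain two disjoint curves in $\p^2$, again
contradicting B\'ezout's theorem.

\

{\bf Remark:} A conic which pulls back to a quadruple line also appears at
the end of the proof of Proposition 2 of \cite{AC}. There it is ruled out by
the fundamental group of the complement of the conic. The quadric above is
the familiar double cover corresponding to that group.

\

{\bf 4. Passing to higher dimension}

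\

Over a general point of a completely invariant subspace of positive
dimension, the fibre has many points. To apply Lemma 1, we must single out
one of them by a form of low degree. This is done by a classical
determinant, the one which gives the socle of a complete intersection (see
for example \cite{SS}; related Jacobian determinants are used in \cite{LM}).

\

{\bf Lemma 2:} {\it Let $G_1,\dots,G_r$ be forms of degree $m$ on $\p^r$,
and let $Q$ be a common zero at which their differentials are linearly
independent. Then some form $v$ of degree $r(m-1)$ vanishes at all the other
common zeros, but not at $Q$.}

\

{\it Proof:} For $r=0$, take $v=1$. Otherwise choose coordinates
$x_0,\dots,x_r$ with $Q=(1:0:\dots:0)$, write
$$G_a=\sum_{b=1}^rA_{ab}\,x_b$$
with forms $A_{ab}$ of degree $m-1$, and put $v=\det(A_{ab})$. At $Q$, the
matrix $(A_{ab})$ is the Jacobian matrix of the $G_a$ in the chart $x_0=1$,
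so it is invertible. At any other common zero, it kills the non-zero vector
$(x_1,\dots,x_r)$.

\

As in \cite{CL}, we now cut by a general linear space and separate the
resulting points by forms of degree $r+1$. The two lemmas produce these
forms directly.

\

{\bf Proposition 2:} {\it Let $L_1,\dots,L_k\subset\p^{N-1}$ be distinct
linear subspaces of dimension $r$, whose inverse images $M_i=f^{-1}(L_i)$
are also linear subspaces. If $k\leq m+r+1$, then $k\leq\binom N{r+1}$.}

\

{\it Proof:} The map $f|_{M_i}:M_i\rightarrow L_i$ is finite and surjective,
so $\dim M_i=r$. Its critical values, together with the $L_i\cap L_j$ for
$j\neq i$, form an algebraic subset $B_i\subset L_i$ of dimension less than
$r$ (empty if $r=0$). A general linear subspace
$$S=\{h_1=\dots=h_r=0\}$$
of codimension $r$ thus meets each $L_i$ transversally at a single point
$P_i$, with $P_i\notin B_i$.

Fix $i$ and a point $Q\in f^{-1}(P_i)$. The set $f^{-1}(P_i)$ is cut out in
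$M_i\simeq\p^r$ by the forms $h_1(F),\dots,h_r(F)$. Their differentials on
$M_i$ are independent at $Q$, because $P_i$ is not a critical value of
$f|_{M_i}$. Take the form $v$ given by Lemma~2, and extend it to a form of
the same degree on $\p^{N-1}$.

For $j\neq i$ we have $P_i\notin L_j$, hence $Q\notin M_j$. Since
$k-1\leq m+r$, there is a product $u$ of $m+r$ linear forms which vanishes
on all these $M_j$, but not at $Q$. The form $g_i=uv$ has degree
$$m+r+r(m-1)=(r+1)m.$$
It vanishes on $f^{-1}(P_j)$ for $j\neq i$, and $Q$ is the only point of
$f^{-1}(P_i)$ where it is non-zero. By Lemma 1, the form $\bar g_i$, of
degree $r+1$, vanishes at $P_j$ for $j\neq i$ and not at $P_i$.

The restrictions of $\bar g_1,\dots,\bar g_k$ to $S\simeq\p^{N-1-r}$ are
therefore linearly independent. The space of forms of degree $r+1$ on $S$
has dimension $\binom N{r+1}$, and the proposition follows.

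\

{\it Proof of Theorem 2:} Let $L_1,\dots,L_k$ be distinct completely
invariant linear subspaces of dimension $r$. They are completely invariant
for every iterate of $f$, so we may assume that $m\geq k$. Now apply
Proposition 2 with $M_i=L_i$. Codimension two is the case $r=N-3$.

\

{\bf Remarks:} 1) The bound is attained by the coordinate subspaces for the
map $(x_0^m:\dots:x_{N-1}^m)$.

2) For $r=0$, Proposition 2 shows that there cannot be $N+1$ completely
ramified points when $m\geq N$, which is the bound of \cite{CL},
Section~5.1. Theorem 1 removes the condition on $m$ for $N=3$. We do not
know whether it can be removed for $N\geq 4$.

\end{document}
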